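\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amssymb, xcolor}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\topLas}{\widehat{\fL}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\std}{\mathsf{std}}
\newcommand{\invcode}{\mathsf{invcode}}
\newcommand{\ow}{\overline{w}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\definition}[1]{{\color{darkred}\emph{#1}}}

\title[Schubert polynomials and top Lascoux polynomials]
{A short proof that Schubert polynomials and top Lascoux polynomials
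have the same structure constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu proved that inverting and reversing the variables turns top Lascoux
polynomials into Schubert polynomials, and that the two families have the same
structure constants. The second result relies on the leading monomials of top
Lascoux polynomials and on the fact that these polynomials span an algebra,
which Pan and Yu derived from positivity in $K$-theory. We obtain both results
from one sorting lemma, applied once to a permutation and once to its inverse.
The proof assumes only basic properties of double Schubert polynomials.
It also shows that the top Lascoux polynomials span an algebra.
\end{abstract}

\maketitle

\section{Introduction}

The \definition{Schubert polynomials} $\fS_w$ of Lascoux and
Sch\"utzenberger~\cite{LS} are indexed by permutations and form a basis of
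$\Q[x_1,x_2,\dots]$. Their \definition{structure constants} are defined by
$\fS_u\fS_v=\sum_w c_{u,v}^w\fS_w$.
The \definition{top Lascoux polynomials} $\topLas_\alpha$ of Pan and
Yu~\cite{PY} are the highest-degree components of the Lascoux
polynomials~\cite{Las}. As in~\cite{Yu}, we index them by \definition{snowy}
weak compositions, meaning those in which no positive entry is repeated.
Yu~\cite{Yu} related the two families through the following maps.

\begin{defn}
Let $m,n$ be positive integers. For a Laurent polynomial $f$ in
$x_1,\dots,x_n$, put
$$r_{m,n}(f):=(x_1\cdots x_n)^m f(x_n^{-1},\dots,x_1^{-1}).$$
This is a linear involution. Let $C_{m,n}$ be the set of snowy
$\alpha=(\alpha_1,\dots,\alpha_n)$ with all entries at most $m$.
The \definition{standardization} $\std_{m,n}(\alpha)$ is the permutation built
from the word $(m+1-\alpha_n,\dots,m+1-\alpha_1)$ in two steps. First replace
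the copies of $m+1$, from left to right, by $m+1,m+2,\dots$. Then append the
unused positive integers in increasing order.
\end{defn}

We give a simpler proof of the main results of~\cite{Yu}, namely Theorems~3.6
and~4.2 together with Lemma~4.1. (Numbering and comparisons refer to the arXiv
version.)

\begin{thm}[Yu]
\label{T: main}
Let $m,n,a,b$ be positive integers.
\begin{enumerate}
\item For $\alpha\in C_{m,n}$, we have
$r_{m,n}(\topLas_\alpha)=\fS_{\std_{m,n}(\alpha)}$.
\item The $\topLas_\alpha$ with $\alpha$ snowy are linearly independent.
Take $\alpha\in C_{a,n}$ and $\gamma\in C_{b,n}$, and put
$u=\std_{a,n}(\alpha)$ and $v=\std_{b,n}(\gamma)$. Then
$$\topLas_\alpha\topLas_\gamma=\sum_{\delta\in C_{a+b,n}}
c_{u,v}^{\,\std_{a+b,n}(\delta)}\;\topLas_\delta .$$
\end{enumerate}
\end{thm}

Thus the top Lascoux polynomials are a basis of an algebra, and its structure
constants $d_{\alpha,\gamma}^\delta$ are Schubert structure constants.
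The proof in~\cite{Yu} depends on the following results.
\begin{enumerate}
\item[(a)] The top-degree components obey a divided difference
recursion~\cite[Lemma~4.23]{PY}.
\item[(b)] Their span is closed under multiplication. Pan and Yu~\cite{PY}
prove this by identifying it with the span of the top components of
Grothendieck polynomials. They use Brion's positivity theorem~\cite{Bri} and
the Grothendieck-to-Lascoux expansion of Shimozono and Yu~\cite{SY}.
\item[(c)] The leading monomial of $\topLas_\alpha$ is given by its snow
diagram~\cite{PY}. This yields linear independence.
\item[(d)] Only $\delta\in C_{a+b,n}$ can occur in the
product~\cite[Lemma~4.1]{Yu}. This is shown by two extremal arguments with the
leading monomials from (c).
\end{enumerate}

We assume none of these, and we use no positivity, monomial order or diagram.
Instead we multiply on the Schubert side, with two alphabets. Sorting writes
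each factor as divided differences of a product of linear forms. Once the
factors are placed in disjoint $x$-variables, their product has the same shape.
This one observation replaces both (b) and (d). Statement (a) and linear
independence fall out of part~(1).

Part~(1) already has a short proof in~\cite{Yu} if (a) is taken as the
definition. Ours rests on Yu's idea of sorting and changing variables, and only
streamlines the verifications. The substantial saving is the removal of
(a)--(d). The argument we offer as new is the proof of Proposition~\ref{P: box}.

That argument has several relatives. Products of double Schubert polynomials
with different second alphabets go back to Molev and Sagan~\cite{MS}; see
Samuel~\cite{Sam24} and Chen, Fan, Xiong and Yao~\cite{CFXY}, who also merge the
two alphabets into one. Closest to our method, Samuel~\cite{Sam26} reduces such
products to dominant permutations in order to express product coefficients as
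splitting coefficients. Hardt and Wallach~\cite{HW} bound other statistics of
the permutations in a Schubert product. As Yu notes, standardization is a
variant of a construction of Fulton~\cite{Ful}.

In \S\ref{S: Background}, we list the facts we assume.
In \S\ref{S: Relations}, we prove the sorting lemma and part~(1).
In \S\ref{S: constants}, we prove part~(2).

\section{Background}
\label{S: Background}

\subsection{Schubert polynomials}

Let $S_+$ be the group of permutations of the positive integers that move
finitely many elements, and write $[n]=\{1,\dots,n\}$.
We call $k$ a \definition{descent} of $w$ if $w(k)>w(k+1)$.
The \definition{inversion code} of $w$ has entries
$\invcode(w)_k=|\{l>k: w(l)<w(k)\}|$. Every weak composition is the inversion
code of exactly one $w\in S_+$. A \definition{partition} is a weakly decreasing
weak composition, and trailing zeros are ignored.

The transposition $s_k=(k,k+1)$ acts on weak compositions by exchanging entries
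$k$ and $k+1$, and on polynomials by exchanging $x_k$ and $x_{k+1}$. The
\definition{divided difference} $\partial_kf:=(f-s_kf)/(x_k-x_{k+1})$ satisfies
\begin{equation}
\label{EQ: Leibniz}
\partial_k(gf)=\partial_k(g)\,f+s_k(g)\,\partial_k(f),
\qquad
s_kf=f-(x_k-x_{k+1})\,\partial_kf .
\end{equation}
These operators do not affect the second alphabet $y=(y_1,y_2,\dots)$.
For a weak composition $\mu$, put
$$D_\mu:=\prod_{k\geq1}\ \prod_{j=1}^{\mu_k}(x_k+y_j).$$
Then $s_kD_\mu=D_{s_k\mu}$, and $D_\mu$ becomes $x^\mu$ at $y=0$.

We use four standard properties of the \definition{double Schubert polynomials}
$\fS_w(x;y)$. Our $y$ is the negative of the one in~\cite{Mac}.

\begin{thm}[{\cite[Chapters IV and VI]{Mac}}]
The following hold for $w\in S_+$.
\begin{enumerate}
\item[(S1)] $\partial_k\fS_w(x;y)$ is $\fS_{ws_k}(x;y)$ if $k$ is a descent of
$w$, and is $0$ otherwise.
\item[(S2)] $\fS_w(x;y)=\fS_{w^{-1}}(y;x)$.
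\item[(S3)] If $\mu=\invcode(w)$ is a partition, then $\fS_w(x;y)=D_\mu$.
\item[(S4)] The polynomials $\fS_w=\fS_w(x;0)$ form a basis of
$\Q[x_1,x_2,\dots]$.
\end{enumerate}
\end{thm}

\subsection{Top Lascoux polynomials}

Let $\alpha\in C_{m,n}$. Repeatedly choose an $i$ such that entry $i$ is smaller
than entry $i+1$, and exchange these two entries. The process ends at a
partition $\lambda$. We call the list $i_1,\dots,i_p\in[n-1]$ of choices a
\definition{sorting sequence} of $\alpha$.
Put $\hpi_i:=x_ix_{i+1}\partial_i$. Unwinding the recursive definition used
in~\cite{Yu} gives
\begin{equation}
\label{EQ: top Las}
\topLas_\alpha:=\hpi_{i_1}\cdots\hpi_{i_p}(x^\lambda).
\end{equation}
Our proof of Theorem~\ref{T: main}(1) applies to any sorting sequence, so it
also shows that the choice does not matter. In Remark~\ref{R: top}, we check
that \eqref{EQ: top Las} is the top-degree component of the Lascoux polynomial.

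\section{Relating the two families by sorting}
\label{S: Relations}

\subsection{The sorting lemma}

We first describe the image of standardization in a way that treats $w$ and
$w^{-1}$ alike.

\begin{defn}
Let $P_{m,n}$ be the set of $w\in S_+$ such that $w$ has no descent larger than
$n$ and $w^{-1}$ has no descent larger than $m$. The second condition says that
the values larger than $m$ appear in $w$ in increasing order.
Note that $w\in P_{m,n}$ if and only if $w^{-1}\in P_{n,m}$.
\end{defn}

By construction, $w=\std_{m,n}(\alpha)$ lies in $P_{m,n}$ and satisfies
\begin{equation}
\label{EQ: truncate}
\ow(k):=\min(w(k),\,m+1)=m+1-\alpha_{n+1-k}\qquad\text{for } k\in[n].
\end{equation}
Conversely, for any $w\in P_{m,n}$, equation~\eqref{EQ: truncate} determines an
$\alpha\in C_{m,n}$. The values larger than $m$ among $w(1),\dots,w(n)$ must be
$m+1,m+2,\dots$ in this order, and $w$ increases after position $n$. So
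$w=\std_{m,n}(\alpha)$. Hence $\std_{m,n}\colon C_{m,n}\to P_{m,n}$ is a
bijection, with inverse given by~\eqref{EQ: truncate}.

\begin{lemma}
\label{L: sort}
Let $\alpha\in C_{m,n}$ have a sorting sequence $i_1,\dots,i_p$ ending at
$\lambda$. Put $w=\std_{m,n}(\alpha)$ and
$\mu=(m-\lambda_n,\dots,m-\lambda_1)$. Then
$$\fS_w(x;y)=\partial_{n-i_1}\cdots\partial_{n-i_p}(D_\mu).$$
\end{lemma}

\begin{proof}
We induct on $p$. If $p=0$, then $\ow$ is weakly decreasing on $[n]$.
Fix $k\in[n]$. The values smaller than $\ow(k)$ lie to the right of position
$k$, since $w(1),\dots,w(k)\geq\ow(k)$. Any other value smaller than $w(k)$
exceeds $m$, so it lies to the left. Thus $\invcode(w)_k=\ow(k)-1=\mu_k$.
The code vanishes after position $n$, so (S3) applies.

If $p>0$, put $k=n-i_1$. By~\eqref{EQ: truncate}, we have $\ow(k)<\ow(k+1)$, so
$w(k)\leq m$ and $w(k)<w(k+1)$. Exchanging these two entries preserves the order
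of the values larger than $m$. So $ws_k\in P_{m,n}$, and
$ws_k=\std_{m,n}(s_{i_1}\alpha)$ by~\eqref{EQ: truncate}. By (S1), we have
$\fS_w(x;y)=\partial_k\fS_{ws_k}(x;y)$, and the inductive hypothesis gives the
claim.
\end{proof}

\subsection{The change of variables}

\begin{proof}[Proof of Theorem~\ref{T: main}(1)]
For $i\in[n-1]$, write
$$\hpi_if=\frac{f-s_if}{x_{i+1}^{-1}-x_i^{-1}}.$$
The substitution $x_j\mapsto x_{n+1-j}^{-1}$ turns $s_i$ into $s_{n-i}$ and the
denominator into $x_{n-i}-x_{n-i+1}$. Since $(x_1\cdots x_n)^m$ is symmetric,
we get $r_{m,n}\hpi_i=\partial_{n-i}\,r_{m,n}$. In the notation of
Lemma~\ref{L: sort}, we also have $r_{m,n}(x^\lambda)=x^\mu$. So
\eqref{EQ: top Las} and the lemma at $y=0$ give
\[
r_{m,n}(\topLas_\alpha)=\partial_{n-i_1}\cdots\partial_{n-i_p}(x^\mu)=\fS_w.
\qedhere
\]
\end{proof}

\begin{exa}
Take $\alpha=(0,1,0,2)$, $m=2$ and $n=4$. The word $(1,3,2,3)$ standardizes to
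$w=[1,3,2,4]$. The sequence $1,3,2,1$ sorts $\alpha$ to $(2,1,0,0)$, so
$$r_{2,4}(\topLas_\alpha)
=r_{2,4}\big(\hpi_1\hpi_3\hpi_2\hpi_1(x_1^2x_2)\big)
=\partial_3\partial_1\partial_2\partial_3(x_1^2x_2^2x_3)=x_1+x_2=\fS_w.$$
\end{exa}

\begin{rem}
\label{R: top}
Let $\pi_i(f):=\partial_i(x_if)$. The Lascoux polynomial is by definition
$$\fL_\alpha=(\pi_{i_1}+\hpi_{i_1})\cdots(\pi_{i_p}+\hpi_{i_p})(x^\lambda).$$
The operator $\pi_i$ preserves degree, while $\hpi_i$ raises it by one. So
\eqref{EQ: top Las} is the top-degree component of $\fL_\alpha$ provided it is
nonzero, and it is nonzero by Theorem~\ref{T: main}(1). The theorem therefore
holds for either definition of $\topLas_\alpha$.
\end{rem}

\section{Relating the two families of structure constants}
\label{S: constants}

To carry a Schubert expansion through $r_{a+b,n}$, we need to know that each of
its terms is indexed by a standardization. We prove this by applying
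Lemma~\ref{L: sort} to the inverse permutations.

\begin{prop}
\label{P: box}
If $u\in P_{a,n}$ and $v\in P_{b,n}$, then $\fS_u\fS_v$ is a linear combination
of the $\fS_w$ with $w\in P_{a+b,n}$.
\end{prop}

\begin{proof}
Put $m=a+b$ and $R=\Q[x_1,\dots,x_m]$. Let $M$ be the $R$-module generated by
those polynomials $\fS_w(y;x)=\fS_{w^{-1}}(x;y)$ that lie in $R[y_1,\dots,y_n]$.
Each such $w$ is in $P_{m,n}$. Indeed, by (S1) and (S4), a double Schubert
polynomial has a nonzero divided difference at every descent of its index.
So $w^{-1}$ has no descent larger than $m$, and $w$ has none larger than $n$.

For $k<m$, the operator $\partial_k$ sends each generator to a generator or to
$0$, by (S1). By the two identities~\eqref{EQ: Leibniz}, $M$ is stable under
$\partial_k$ and then under $s_k$. If $\rho\in\{0,\dots,n\}^m$ is a partition,
then $D_\rho$ is a generator by (S3). Since $s_kD_\rho=D_{s_k\rho}$, it follows
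that $D_\rho\in M$ for \emph{every} $\rho\in\{0,\dots,n\}^m$.

Now apply Lemma~\ref{L: sort} to $u^{-1}\in P_{n,a}$ and $v^{-1}\in P_{n,b}$.
By (S2), it writes $\fS_u(y;x)$ as the result of applying operators $\partial_k$
with $k<a$ to some $D_\mu$ with $\mu\in\{0,\dots,n\}^a$. Likewise, $\fS_v(y;x)$
comes from operators $\partial_k$ with $k<b$ and some
$\nu\in\{0,\dots,n\}^b$. In the second formula, rename each $x_k$ as $x_{a+k}$.
The two formulas then involve disjoint $x$-variables, so
$$\fS_u(y;x_1,\dots,x_a)\;\fS_v(y;x_{a+1},\dots,x_m)
=\partial_{k_1}\cdots\partial_{k_q}
\big(D_{(\mu_1,\dots,\mu_a,\nu_1,\dots,\nu_b)}\big)$$
for some $k_1,\dots,k_q<m$. The right side lies in $M$. Setting $x=0$ expresses
$\fS_u(y)\fS_v(y)$ as a $\Q$-linear combination of the $\fS_w(y)$ with
$w\in P_{m,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}(2)]
Any finite set of snowy weak compositions lies in some $C_{m,n}$. By part~(1),
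the linear map $r_{m,n}$ sends the corresponding $\topLas_\alpha$ to distinct
Schubert polynomials. So they are linearly independent.

Next, part~(1) and Proposition~\ref{P: box} give
$$\topLas_\alpha\topLas_\gamma
=r_{a,n}(\fS_u)\,r_{b,n}(\fS_v)
=r_{a+b,n}(\fS_u\fS_v)
=\sum_{w\in P_{a+b,n}}c_{u,v}^w\;r_{a+b,n}(\fS_w).$$
Each $w$ in the sum is $\std_{a+b,n}(\delta)$ for exactly one
$\delta\in C_{a+b,n}$, and $r_{a+b,n}(\fS_w)=\topLas_\delta$ by part~(1).
\end{proof}

\begin{exa}
Take $\alpha=(1,0)$ and $\gamma=(0,2)$, with $a=1$ and $b=n=2$. Then $u=[2,1]$
and $v=[1,3,2]$. The product in the proof of Proposition~\ref{P: box} is
\begin{align*}
(x_1+y_1)(x_2+x_3+y_1+y_2)
&=\partial_2D_{(1,2,0)}=\partial_2s_1D_{(2,1,0)}\\
&=\fS_{[2,3,1]}(y;x)+\fS_{[3,1,2]}(y;x)+(x_3-x_1)\,\fS_{[2,1]}(y;x).
\end{align*}
Setting $x=0$ gives $\fS_u\fS_v=\fS_{[2,3,1]}+\fS_{[3,1,2]}$. Applying $r_{3,2}$
gives $\topLas_{(1,0)}\topLas_{(0,2)}=\topLas_{(1,2)}+\topLas_{(3,1)}$, that is,
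$x_1\cdot x_1x_2(x_1+x_2)=x_1^2x_2^2+x_1^3x_2$.
\end{exa}

Finally, every Schubert polynomial and every Schubert structure constant arises
in this way.

\begin{cor}
Given $u,v,w\in S_+$, choose $n$ such that all three fix every integer larger
than $n$. For $i\in[n]$, put
$$\alpha_i=n+1-u(n+1-i),\quad \gamma_i=n+1-v(n+1-i),\quad
\delta_i=2n+1-w(n+1-i).$$
Then $\fS_u=r_{n,n}(\topLas_\alpha)$ and $c_{u,v}^w=d_{\alpha,\gamma}^\delta$.
\end{cor}

\begin{proof}
We have $u=\std_{n,n}(\alpha)$, $v=\std_{n,n}(\gamma)$ and
$w=\std_{2n,n}(\delta)$. Apply Theorem~\ref{T: main}.
\end{proof}

\begin{thebibliography}{CFXY26}

\bibitem[Bri02]{Bri}
M.~Brion, \emph{Positivity in the Grothendieck group of complex flag varieties},
J. Algebra \textbf{258} (2002), 137--159.

\bibitem[CFXY26]{CFXY}
Y.~Chen, N.~J.~Y. Fan, R.~Xiong and M.~Yao, \emph{Equivariant Schubert calculus
for inverse Grassmannian permutations}, arXiv:2607.16797.

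\bibitem[Ful92]{Ful}
W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal
formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem[HW24]{HW}
A.~Hardt and D.~Wallach, \emph{When do Schubert polynomial products stabilize?},
arXiv:2412.06976.

\bibitem[Las04]{Las}
A.~Lascoux, \emph{Schubert \& Grothendieck: un bilan bid\'ecennal},
S\'em. Lothar. Combin. \textbf{50} (2003/04), Art.~B50i.

\bibitem[LS82]{LS}
A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Polyn\^omes de Schubert},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 447--450.

\bibitem[Mac91]{Mac}
I.~G. Macdonald, \emph{Notes on Schubert polynomials}, LACIM,
Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem[MS99]{MS}
A.~I. Molev and B.~E. Sagan, \emph{A Littlewood--Richardson rule for factorial
Schur functions}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4429--4443.

\bibitem[PY24]{PY}
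J.~Pan and T.~Yu, \emph{Top-degree components of Grothendieck and Lascoux
polynomials}, Algebr. Comb. \textbf{7} (2024), 109--135; arXiv:2302.03643.

\bibitem[Sam24]{Sam24}
M.~J. Samuel, \emph{A Molev--Sagan type formula for double Schubert
polynomials}, arXiv:2401.11060.

\bibitem[Sam26]{Sam26}
M.~J. Samuel, \emph{Dominant permutations, positive mixed-variable formulas, and
product-splitting equivalence for (double) Schubert polynomials},
arXiv:2611.10953.

\bibitem[SY23]{SY}
M.~Shimozono and T.~Yu, \emph{Grothendieck-to-Lascoux expansions},
Trans. Amer. Math. Soc. \textbf{376} (2023), 5181--5220.

\bibitem[Yu25]{Yu}
T.~Yu, \emph{Connection between Schubert polynomials and top Lascoux
polynomials}, Algebr. Comb. \textbf{8} (2025), 955--970; arXiv:2306.04159.

\end{thebibliography}

\end{document}
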